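\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hy}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The $q$-Plancherel process and its differential model]{The distance between the $q$-Plancherel growth process and its differential model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $q$-Plancherel growth process, started from any Young diagram, follows the differential model of Kerov and Strahov up to a logarithmic error, uniformly in $q\in(0,1]$, and we find the sharp constant. In particular, the uniform distance between a Plancherel diagram with $n$ boxes and the dilated limit shape is $(1/\pi+o(1))\ln n$. We also find the exact rate of convergence in Strahov's theorem, and a formula for his limiting diagram.
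\end{abstract}

\maketitle

\section{Introduction}

Kerov \cite{K2} replaced the Plancherel growth of Young diagrams by a deterministic evolution of continual diagrams, and proved that its solutions approach the limit shape of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. Strahov \cite{S} constructed such a model for the $q$-deformed growth, and proved that its rescaled solutions approach a curve $\Omega(s;q)$, which he described implicitly.

These theorems concern the model alone. The purpose of this paper is to determine how accurately the model describes the random process. We do this for the whole range of $q$, which may depend on the number of boxes in any way.

\subsection{Background and related works}

\subsubsection{The $q$-Plancherel growth process}
By a \emph{continual diagram} we mean a $1$-Lipschitz function $w$ on $\R$ with $w(s)=|s|$ for large $|s|$. Its \emph{charge} is $\sigma(s)=(w(s)-|s|)/2$. A Young diagram $\lambda$ is identified with its profile $\lambda(s)$, so that a box of content $c$ contributes $(1-|s-c|)_+$ to the charge. For $0<q\le1$ put
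\[
\ep=\ln q^{-1},\qquad k(z)=\frac{\ep}{1-q^z}\quad\bigl(k(z)=1/z\text{ if }q=1\bigr),
\]
\[
H_w(z)=\int k(z-s)\sigma(s)\,ds,\qquad g_w(z)=k(z)e^{-H_w'(z)}.
\]
In the notation of \cite{S}, $g_w=\frac{\ep}{1-q}R_w(\cdot\,;q)$. The deformed Markov--Krein correspondence \cite[Section 4]{S} states that if $\sigma$ is supported in $[-R,R]$, then there is a unique probability measure $\mu_w$ on $[-R,R]$ with
\begin{equation}\label{MK}
g_w(z)=\int k(z-s)\,\mu_w(ds).
\end{equation}
For a Young diagram $\lambda$, the measure $\mu_\lambda$ is carried by the contents of the addable boxes. The \emph{$q$-Plancherel growth process} \cite{K1,S} adds the box of content $c$ with probability $\mu_\lambda(\{c\})$. After $n$ steps from the empty diagram its law is the $q$-Plancherel measure $M_q^{(n)}$. The measure $M_1^{(n)}$ is the Plancherel measure.

\subsubsection{The differential model}
A \emph{solution} of the model is a continuous family of continual diagrams $w(\cdot,t)=w(\cdot,t;q)$, $t\ge0$, whose charges have uniformly bounded supports on bounded time intervals, and which satisfies
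\begin{equation}\label{model}
\partial_tH_{w(\cdot,t)}(z)=g_{w(\cdot,t)}(z).
\end{equation}
Equivalently, $(\sigma_T-\sigma_0)\,ds=\int_0^T\mu_{w(\cdot,t)}(ds)\,dt$ for all $T$. The main theorem of \cite{S} says that $t^{-1/2}w(s\sqrt t,t;q^{1/\sqrt t})$ converges uniformly to the diagram $\Omega(s;q)$ whose function $g$ solves $g=k(z-g)$. Kerov's theorem is the case $q=1$, where $\Omega(s;1)$ is the classical limit shape. Dutta, Mukherjee, Neetu and Parihar \cite{DMNP} computed the deformed shape to first order in $\ep$.

\subsubsection{Fluctuations of random Young diagrams}
For fixed $q<1$, F\'eray and M\'eliot \cite{FM} proved a law of large numbers and a central limit theorem for the first rows. For $q=1$, Kerov's central limit theorem \cite{IO} describes smooth averages of $\lambda(s)-\sqrt n\,\Omega(s/\sqrt n;1)$. Bogachev and Su \cite{BS} showed that at a given point of the bulk this difference is asymptotically Gaussian with variance $\pi^{-2}\ln n$, and that it is logarithmically correlated. To our knowledge the asymptotics of its maximum has not been determined.

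\subsubsection{Rigidity of eigenvalues}
The leading order of the corresponding maximum for random matrices is known from the works of Arguin, Belius and Bourgade \cite{ABB}, of Claeys, Fahs, Lambert and Webb \cite{CFLW}, and of Bourgade, Lopatto and Zeitouni \cite{BLZ}. For discrete $\beta$-ensembles, Guionnet and Huang \cite{GH} proved rigidity up to an arbitrarily small power of the number of particles. Characteristics of the complex Burgers equation were applied to random evolutions in \cite{HL,H,SW}.

The work closest in method to ours is that of Yu \cite{Y}, who bounds the counting error of Siegel Brownian motion with $N$ particles by $O(\ln N)$. He transports the difference of two logarithmic potentials along the average of the random and deterministic velocities, starts these trajectories from a grid, and then refines the estimate along deterministic characteristics. All three devices appear below.

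\subsection{Main results}
We write $\|\cdot\|$ for the supremum norm on $\R$.

\subsubsection{The solutions of the model}
\begin{thm}\label{A}
\textbf{Claim 1.} For every $q\in(0,1]$ and every continual diagram $w_0$, equation \eqref{model} has a unique solution with $w(\cdot,0)=w_0$. The uniform distance between two solutions does not increase with time.

\noindent\textbf{Claim 2.} For every $w_0$ and every $t>0$,
\[
\sup_{0<q<1}\ \sup_{s\in\R}\Bigl|\frac1{\sqrt t}\,w\bigl(s\sqrt t,t;q^{1/\sqrt t}\bigr)-\Omega(s;q)\Bigr|=\frac{w_0(0)}{\sqrt t}.
\]
\textbf{Claim 3.} Let $q<1$ and $s_\pm=\frac\ep2\pm\bigl(\frac2\ep\arsinh\frac\ep2+\sqrt{1+\ep^2/4}\bigr)$. Then $\Omega(s;q)=|s|$ outside $(s_-,s_+)$. On this interval
\[
s=\zeta+k(\zeta),\qquad
\Omega(s;q)=s-\frac2\pi\Im\Bigl[\frac{\Li_2(q^\zeta)}{\ep}+k(\zeta)\bigl(1+\ln(1-q^\zeta)\bigr)\Bigr],
\]
where $\zeta=a+\ii b$ runs over the arc $\cosh\ep a=\cos\ep b+\frac{\ep\sin\ep b}{2b}$, $0<b<\pi/\ep$.
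\end{thm}

\subsubsection{The accuracy of the model}
Let $\nu=\lambda^{(0)}\nearrow\lambda^{(1)}\nearrow\dots\nearrow\lambda^{(r)}$ be the growth process started from a Young diagram $\nu$, and let $n=|\nu|+r\ge2$ be the final number of boxes. Let $w$ be the solution of \eqref{model} with $w(\cdot,0)=\nu$. Put
\[
\Delta_1=\|\lambda^{(r)}-w(\cdot,r)\|,\qquad
\Delta_2=\max_{0\le m\le r}\|\lambda^{(m)}-w(\cdot,m)\|,\qquad
L=\min\Bigl(\sqrt n,\frac1{1-q}\Bigr).
\]

\begin{thm}\label{B}
Let $d\in\{1,2\}$.

\noindent\textbf{Claim 1.} For every $A>0$ there is a constant $C_A$ such that for all $q\in(0,1]$, all $\nu$ and $r$, and all $0\le u\le A\ln n$,
\[
\PP\Bigl\{\Delta_d>\frac2\pi\sqrt{\ln L\,(d\ln L+u)}+C_A(\ln n)^{3/4}\Bigr\}\le e^{-u}.
\]
\textbf{Claim 2.} Let $\nu=\emptyset$, so that $w(s,t)=\sqrt t\,\Omega(s/\sqrt t;q^{\sqrt t})$. There is an absolute constant $C$ such that for all $q\in(0,1]$, with probability at least $1-C/\ln n$,
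\[
\Bigl|\Delta_d-\frac{2\sqrt d}{\pi}\ln L\Bigr|\le C(\ln n)^{3/4}.
\]
\end{thm}

For example, if $\nu=\emptyset$ and $1-q=n^{-\alpha+o(1)}$, then $\Delta_1/\ln n\to\frac2\pi\min(\alpha,\frac12)$ in probability. In the scaling of \cite{S} we obtain the following statement, which includes the Plancherel measure.

\begin{cor}
Fix $q\in(0,1]$, and let $\lambda$ have the law $M^{(n)}_{q^{1/\sqrt n}}$. Then
\[
\frac{\sqrt n}{\ln n}\,\sup_{s\in\R}\Bigl|\frac{\lambda(s\sqrt n)}{\sqrt n}-\Omega(s;q)\Bigr|\longrightarrow\frac1\pi\quad\text{in probability.}
\]
\end{cor}

We do not claim that the error $(\ln n)^{3/4}$ is optimal. When $\ln L=O((\ln n)^{3/4})$, as for fixed $q<1$, the theorem gives only the upper bound $\Delta_d=O((\ln n)^{3/4})$.

\subsubsection{Remarks on the proofs}
Theorem \ref{A} is proved in section \ref{secmodel}. The construction of solutions follows Biane's subordination method \cite{Bi1}. In the variable $q^{-z}$, our conformal map is that of free multiplicative Brownian motion on the half-line, and in that language the arc and the endpoints of Claim 3 are known \cite{Bi2,Zh}. A related comparison principle for the Dyson equation is in \cite{BDLL}.

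The main step towards Theorem \ref{B} is Proposition \ref{local}, which compares the process with the model down to the scale $\sqrt{\ln n}$. This scale is much smaller than $\ln n$, which makes the constant accessible. The lower bound uses the truncated second moment method for logarithmically correlated fields, see Kistler \cite{Ki} and Berestycki \cite{Be}.

\section{Continual diagrams and functions in a strip}

From now on $q<1$. The case $q=1$ is deduced in section \ref{qone}. We write $z=x+\ii y$ and
\[
h=\pi/\ep,\qquad S=\{0<y<h\},\qquad\Sigma=\{0<y<2h\}.
\]
The functions $k$, $H_w$, $g_w$ are holomorphic in $\Sigma$ and real on the \emph{midline} $y=h$, so it suffices to estimate them for $y\le h$. Constants denoted by $C$, $c$, or implied by $O(\cdot)$ and $\asymp$, never depend on $q$, $n$ or $\nu$.

\subsection{The kernel}
Put $k_0=k-\frac\ep2=\frac\ep2\coth\frac{\ep z}2$. For $0<y\le h$ a direct computation gives
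\begin{equation}\label{k1}
|k|\le\frac\pi y,\qquad
|k'|=\frac{\ep^2/4}{\sinh^2\frac{\ep x}2+\sin^2\frac{\ep y}2}\le\frac C{|z|^2},\qquad
-\Im k=\frac{\sin\ep y}{\ep}|k'|\le\frac1y .
\end{equation}
Moreover $k_0^2=\ep^2/4-k'$ and $|k_0|^2=\ep^2/4+\cos(\ep y)|k'|$, whence
\begin{equation}\label{k2}
2(\Im k)^2=\Re k'+\cos(\ep y)|k'|.
\end{equation}
The function $P_y(x)=-\frac1\pi\Im k(z)$ is the Poisson kernel of the lower side of $S$, and has mass $1-y/h$. Since $\sinh s/s$ increases, $P_y(s')\le2P_y(s)(s/s')^2$ for $s'\ge s\ge y$. Therefore, for $s>0$,
\begin{equation}\label{tail}
\int_s^\infty P_y\le3\max(s,y)P_y(s),\qquad\int_s^\infty P_y\le\frac{Cy}s .
\end{equation}

A box of content $s$ adds $\kappa(z-s)$ to $H_\lambda$, where $\kappa=k*(1-|\cdot|)_+$. From $k''=-2k_0k'$ we get $|k''|\le C|k'|/y$ and $|k'''|\le C|k'|/y^2$. By \eqref{k1} this also gives $|\partial_x^2\Im k|\le C|\Im k|/y^2$. Taylor's formula yields, for $1\le y\le h$,
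\begin{equation}\label{kappa}
|\kappa'-k'|\le C|k'|/y^2,\qquad|\Im(\kappa-k)|\le C|\Im k|/y^2 .
\end{equation}

\subsection{The function $g_w$}
Let $\rho=(1-w')/2\in[0,1]$ and $N(x)=\int_x^\infty\rho=(w(x)-x)/2$. Since $k'/k=\ep-k$ and $\int\sigma'=0$, the definition of $g=g_w$ can be written as
\begin{equation}\label{logg}
\ln\frac{g(z)}\ep=\int\bigl(k(z-s)-\ep\bigr)\rho(s)\,ds.
\end{equation}
Together with \eqref{MK} and \eqref{k1} this gives, for $0<y\le h$,
\begin{equation}\label{g1}
\phi(z):=-\arg g(z)=\pi(P_y*\rho)(x)\in[0,\pi),\qquad|g|\le\frac\pi y,\qquad\Bigl|\frac{g'}g\Bigr|\le\frac Cy .
\end{equation}
On the midline $k(x+\ii h)=\ep/(1+e^{-\ep x})$. So the right side of \eqref{logg} at $z=x+\ii h$ differs from $-\ep N(x)$ by at most $\ln2$. Using \eqref{MK} for the second assertion, we obtain
\begin{equation}\label{mid}
\frac12\le\frac{g(x+\ii h)}{\ep q^{N(x)}}\le2,\qquad\mu_w\bigl((-\infty,x]\bigr)\le4q^{N(x)}.
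\end{equation}

\subsection{The difference of two diagrams}
Let $w$ and $\hat w$ be two diagrams, and mark all objects related to the second one with a hat. Put
\[
f=\hat\sigma-\sigma=\hat N-N,\qquad D=\hat H-H,\qquad V=\int_0^1\hat g^{\,\theta}g^{1-\theta}\,d\theta .
\]
Then $V$ is holomorphic in $\Sigma$ and real on the midline, $|V|\le\pi/y$ for $y\le h$, and
\begin{equation}\label{D}
-\Im D=\pi P_y*f,\qquad\hat g=ge^{-D'},\qquad\hat g-g=-VD'.
\end{equation}
By concavity $\sin(\theta\hat\phi+(1-\theta)\phi)\ge\theta\sin\hat\phi$. Hence in $S$
\begin{equation}\label{V}
-\Im V\ge\tfrac12e^{-|D'|}\,|\Im\hat g|.
\end{equation}

\section{Solution of the differential model}\label{secmodel}

\subsection{Characteristics}
A subscript $t$ refers to the diagram $w(\cdot,t)$. Let $\Phi_t(\zeta)=\zeta+tg_0(\zeta)$ and $U_t=\{\zeta\in\Sigma:\Phi_t(\zeta)\in\Sigma\}$.

\begin{prop}\label{exist}
The map $\Phi_t:U_t\to\Sigma$ is a conformal bijection, and there is a solution of \eqref{model} with $g_t\circ\Phi_t=g_0$. If $\sigma_0$ is supported in $[-R,R]$, then $\sigma_t$ is supported in $[-R_t,R_t]$, where $R_t=R+2\sqrt t+\ep t$. Moreover,
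\begin{equation}\label{speed}
0\le\sigma_{t_2}-\sigma_{t_1}\le\frac1\pi\int_{t_1}^{t_2}\min\Bigl(\frac1{\sqrt t},\frac ht\Bigr)dt\qquad(t_1\le t_2).
\end{equation}
\end{prop}

\begin{proof}
The map $\Phi_t$ moves points away from the midline, and $g_0$ is bounded away from $\partial\Sigma$. So $\Phi_t:U_t\to\Sigma$ is proper, and takes all values equally often. Only points of the midline are mapped to the midline, and there $\Phi_t$ is a bijection with $\Phi_t'\ge1$. Thus the degree is one.

Define $g_t=g_0\circ\Phi_t^{-1}$. The harmonic function $-\arg g_t$ takes values in $(0,\pi)$ on $S$ and vanishes on the midline, so it equals $\pi P_y*\rho_t$ with $0\le\rho_t\le1$. For real $x$ we have $|k'(x)|\le x^{-2}$ and $|k(x)|\le\ep+|x|^{-1}$. Hence $\Phi_t'>0$ on the real rays $|\zeta|>R+\sqrt t$, and their images cover $|x|>R_t$. On these rays $g_0(\zeta)$ has the sign of $\zeta$. So $\rho_t=0$ for $x>R_t$ and $\rho_t=1$ for $x<-R_t$.

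Formula \eqref{logg} holds for $g_t$ and $\rho_t$, since its two sides have equal imaginary parts and vanish as $x\to+\infty$. Put $N_t(x)=\int_x^\infty\rho_t$. For $x<-R_t$ we have $N_t(x)=a-x$ with a constant $a$, and \eqref{logg} gives $g_t/k\to q^a$ as $x\to-\infty$. But in this limit $g_0/k\to1$ and $\Phi_t(\zeta)-\zeta\to0$, so $a=0$. Thus $w(x,t)=x+2N_t(x)$ is a continual diagram with function $g_t$.

The relation $g_t\circ\Phi_t=g_0$ gives $\partial_tg+gg'=0$, that is, $\partial_tH'=g'$. The function $H_T-H_0-\int_0^Tg_t\,dt$ is therefore constant in $z$, and it vanishes as $x\to-\infty$. This is \eqref{model}.

Finally, let $z=\Phi_t(\zeta)\in S$ and $b=\Im\zeta<h$. Then $|\Im g_t(z)|=|\Im g_0(\zeta)|\le\min(b/t,1/b)$. Take imaginary parts in \eqref{model}, integrate in time and let $y\to0$ to get \eqref{speed}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\emph{Claim 1.} For two solutions, \eqref{D} gives $\partial_tD+VD'=0$. So $D$ is constant along the trajectories of $\dot z=V_t(z)$. Followed backwards, a trajectory in $S$ moves up and cannot reach the midline, so it stays in $S$. Hence $\sup_S|\Im D_t|=\pi\|f_t\|$ does not increase. This also proves uniqueness.

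\emph{Claim 3.} If $w$ is a solution for $q$, then $w(as,a^2t)/a$ is a solution for $q^a$. For the empty initial diagram $g_0=k$, so $g_1=k(z-g_1)$. This solution is therefore $\sqrt t\,\Omega(s/\sqrt t;q^{\sqrt t})$.

By \eqref{k1}, the set $U_1\cap S$ is given by $\cosh\ep a>\cos\ep b+\frac{\ep\sin\ep b}{2b}$. The right side decreases from $1+\ep^2/2$ to $-1$ on $(0,h)$. So the lower boundary of $U_1$ consists of the stated arc, with endpoints $\pm\frac2\ep\arsinh\frac\ep2$, and of two real rays. The map $\Phi_1$ sends this boundary homeomorphically onto $\R$, and the arc onto $(s_-,s_+)$.

The function $F_t=H_t+\ep^{-1}\Li_2(q^z)$ satisfies $F_t'=-\ln(g_t/\ep)$, $\partial_tF_t=g_t$, and $\Im F_t(x+\ii0)=-\pi N_t(x)$. Hence
\[
\frac d{dt}F_t(\Phi_t(\zeta))=k(\zeta)\bigl(1+\ln(1-q^\zeta)\bigr).
\]
Integrate over $[0,1]$ and let $\zeta$ tend to the boundary. On the arc this gives the stated formula, and on the rays it gives $|s|$.

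\emph{Claim 2.} Compare $w$ with the solution started from the empty diagram. The initial distance is $w_0(0)$, so Claim 1 gives the upper bound. For the lower bound take $s=0$. We have $w(0,t)\ge w_0(0)$, while $\Omega(0;q)\le2|s_-|\to0$ as $q\to0$. \qed

\subsection{The case $q=1$}\label{qone}
The proof that distances do not increase applies to $q=1$, with the upper half-plane in place of $S$. By Proposition \ref{exist}, the solutions with a given $w_0$ are equicontinuous as $q\to1$, and their supports are bounded on bounded time intervals. Every limit solves \eqref{model} for $q=1$. So this solution exists, is unique, and is the limit of the solutions with $q<1$.

For fixed $\nu$ and $r$ the process has finitely many trajectories, and their probabilities are continuous in $q$. As the constants in Theorem \ref{B} do not depend on $q$, it suffices to prove that theorem for $q<1$.

\section{The growth process in continuous time}

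\subsection{Poissonization}
Fix $A\ge1$. From now on constants may depend on $A$. Since $\Delta_d\le2\sqrt n$, we may assume that $n$ is large. \emph{With high probability} means with probability at least $1-n^{-A}$.

Let $\Pi$ be an independent Poisson process of rate one, continue the chain beyond step $r$, and put $\hat w(\cdot,t)=\lambda^{(\Pi(t))}$. The functions $f_t$, $D_t$, $V_t$ refer to the pair $w(\cdot,t)$, $\hat w(\cdot,t)$. With high probability $|\sqrt{\Pi(t)}-\sqrt t|\le C\sqrt{\ln n}$ for all $t\le2n$. With the same $C$, put $T_\pm=(\sqrt r\pm C\sqrt{\ln n})_+^2\le2n$. On this event $\Pi(T_-)\le r\le\Pi(T_+)$. By monotonicity of the growth and \eqref{speed}, the following inequalities then hold up to errors $O(\sqrt{\ln n})$:
\begin{equation}\label{depois}
2\sup_xf_{T_-}(x)\le\Delta_1\le2\max_\pm\|f_{T_\pm}\|,\qquad
2\sup_{t\le T_-}\|f_t\|\le\Delta_2\le2\sup_{t\le2n}\|f_t\|.
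\end{equation}

Let $\cM(dt,ds)$ be the point measure of the times and contents of the added boxes, minus its compensator $\hat\mu_t(ds)\,dt$. By \eqref{MK} and \eqref{model},
\begin{equation}\label{dD}
dD_t(z)=\Bigl[\hat g_t(z)-g_t(z)+\int(\kappa-k)(z-s)\hat\mu_t(ds)\Bigr]dt+\int\kappa(z-s)\cM(dt,ds).
\end{equation}
We use Bernstein's inequality \cite[Lemma 2.1]{G} in the following form. If a real martingale $X$ starts at $0$, has jumps bounded by $b$, and has predictable bracket at most $v$, then
\begin{equation}\label{bern}
\PP\bigl\{\sup_t|X_t|\ge\sqrt{2vu}+2bu\bigr\}\le2e^{-u}.
\end{equation}

\subsection{The estimate on small scales}
Let $\ell=C_0\sqrt{\ln n}$, and assume that $h\ge2\ell$. Let $\tau$ be the first time at which either $\Pi(t)\ge4n$, or $y|D_t'(z)|\ge\ell$ for some $z$ with $\ell\le y\le h$. By \eqref{g1} we always have $|D_t''|\le C/y$. Hence
\begin{equation}\label{apriori}
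|D_t'(z)|\le C\ell/y\qquad(t<\tau,\ \ell/2\le y\le h).
\end{equation}

\begin{prop}\label{local}
If $C_0=C_0(A)$ is large enough, then $\tau>2n$ with high probability.
\end{prop}

\begin{proof}
In this proof the constants $C$ are absolute. We show that $D'$ accumulates noise only as fast as the flow of $V$ expands a hyperbolic metric, and that this expansion damps the earlier values of $D'$.

\emph{Step 1: the rate of expansion.} The strip $\Sigma_*=\{\ell/2<y<2h-\ell/2\}$ has hyperbolic density
\[
\hy(z)=\frac{\alpha}{\cos\alpha(h-y)},\qquad\alpha=\frac{\pi}{2h-\ell}\ge\frac\ep2 .
\]
We have $|\nabla\ln\hy|\le\hy$, and $\hy\asymp1/y$ for $3\ell/4\le y\le h$. For holomorphic $W$ put
\[
\cE[W]=\Re W'-\alpha\tan(\alpha(h-y))\Im W .
\]
Along the flow $\dot z=W(z)$, this is the time derivative of $\ln(\hy(z_t)|\partial z_t/\partial z_0|)$.

Let $t<\tau$. By \eqref{V} and \eqref{apriori}, the function $W=CV_t-\hat g_t$ has $\Im W\le0$ in the lower half of $\Sigma_*$ if $C$ is large. It is bounded, and real on the midline. So the flow of $-W$ maps $\Sigma_*$ into itself, and the Schwarz--Pick lemma gives $\cE[W]\ge0$. Thus $\cE[\hat g_t]\le C\cE[V_t]$.

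On the other hand $\alpha\tan\alpha(h-y)\ge\frac\ep2\cot\frac{\ep y}2$, so \eqref{k1} and \eqref{k2} give
\[
\cE[k]\ge\Re k'+\cos^2\tfrac{\ep y}2\,|k'|=2(\Im k)^2+\sin^2\tfrac{\ep y}2\,|k'|.
\]
For $y\le h/2$ we have $|\Im k|\asymp y|k'|$. For $h/2\le y\le h$ we have $\cE[k]\ge|k'|/2\ge cy^2|k'|^2$. Integrating against $\hat\mu_t$, we get for $\ell/2<y\le h$
\begin{equation}\label{noise}
y^2\!\int|k'(z-s)|^2\hat\mu_t(ds)\le C\cE[V_t],\qquad
\int|k'(z-s)|\hat\mu_t(ds)\le C\cE[V_t]+C\frac{|\Im V_t|}y .
\end{equation}
In particular $\cE[V_t]\ge0$. Also $\cE[V_t]\le C/y^2$ for $3\ell/4\le y\le h$.

\emph{Step 2: trajectories from a grid.} Let $B>2$ be an absolute constant, chosen at the end. Take an integer $t_0\le2n$ and a point $z_0\in S\cap n^{-1}(\Z+\ii\Z)$ with $\Im z_0>3\ell/4$ and $|z_0|\le2n^2$. Solve $\dot z_t=V_t(z_t)$ from $z_0$ at time $t_0$, and put
\[
J_t=\frac{\partial z_t}{\partial z_0},\qquad E_t=\frac{|J_t|\,\hy(z_t)}{\hy(z_0)},\qquad Y_t=\frac{J_tD_t'(z_t)}{\hy(z_0)} .
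\]
Stop as soon as $t\ge\tau\wedge2n$, or $y_t=3\ell/4$, or $E_t=10B$. Differentiate \eqref{dD} in $z$, and use $\hat g-g=-VD'$ and $\dot J=V'J$. The terms containing $V$ cancel, and
\[
dY_t=\frac{J_t}{\hy(z_0)}\Bigl[\int(\kappa'-k')(z_t-s)\hat\mu_t(ds)\,dt+\int\kappa'(z_t-s)\cM(dt,ds)\Bigr].
\]
Here $|J_t|/\hy(z_0)\le CBy_t$, $\int\cE[V_t](z_t)\,dt\le\ln(10B)$, and $|\Im V_t(z_t)|=-\dot y_t$. By \eqref{kappa} and \eqref{noise}, the total drift is at most $C_B/\ell$, and the bracket of the martingale part is at most $C_B$. The jumps are at most $C_B/\ell$. By \eqref{bern},
\begin{equation}\label{grid}
\sup_t|Y_t-Y_{t_0}|\le\ell/B
\end{equation}
except with probability $4e^{-c_B\ell^2}$. There are at most $Cn^7$ pairs $(t_0,z_0)$. So for large $C_0$, with high probability \eqref{grid} holds for all of them and $\Pi(2n)<4n$. We work on this event.

\emph{Step 3: tracing back.} Suppose that $\tau\le2n$. Up to time $\tau$ both charges have support in $[-Cn,Cn]$ and integral at most $5n$, so $y|D_t'(z)|\le C/n$ for $|z|\ge n^2$. By right continuity there is a point $z$ with $|z|\le n^2$, $\ell\le y\le h$ and $y|D'_\tau(z)|\ge\ell$.

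Let $\psi_t$ be the backward flow of $V$ from time $\tau$ to time $t$. It is a univalent self-map of $\Sigma_*$ which preserves both halves. Put
\[
I(t)=\frac{\hy(z)}{|\psi_t'(z)|\,\hy(\psi_t(z))}.
\]
Then $I(\tau)=1$ and $0\le-\frac d{dt}\ln I\le C/\ell^2\le\ln2$. Let $t_0$ be the largest integer in $[0,\tau]$ with $I(t_0)\ge B$, or $t_0=0$ if there is none. In both cases $I(t_0)\le2B$. Since $\hy(\psi_{t_0}(z))\le\hy(z)$, it follows that $|\psi'_{t_0}(z)|\ge1/(2B)$.

By Koebe's quarter theorem there is $z'\in S$ with $|z'-z|<1$ such that $z_0=\psi_{t_0}(z')$ is one of our grid points. By Koebe's distortion theorem and the Schwarz--Pick lemma, replacing $z$ by $z'$ changes $I(t_0)$ by a factor $1+O(1/\ell)$. So the trajectory from $(t_0,z_0)$ is not stopped before $\tau$, ends at $z'$, and has $I(t_0)/2\le E_\tau\le4B$.

If $t_0=0$, then $Y_{t_0}=0$ and $E_\tau\ge1$. Otherwise $t_0<\tau$, so $|Y_{t_0}|\le C\ell$ by \eqref{apriori}, and $E_\tau\ge B/2$. In both cases \eqref{grid} gives
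\[
\frac{|D'_\tau(z')|}{\hy(z')}=\frac{|Y_\tau|}{E_\tau}\le\frac{C\ell}B .
\]
Since $|D''_\tau|\le C/y$, we get $y|D'_\tau(z)|\le C\ell/B+C$. For large $B$ and $n$ this is less than $\ell$, a contradiction.
\end{proof}

\section{Martingales along the characteristics}

\subsection{The smoothed difference}
We keep the assumption $h\ge2\ell$. Consider a characteristic of the model,
\[
z_t=x_t+\ii y_t=\zeta+t\gamma,\qquad\gamma=g_0(\zeta)=g_t(z_t),\qquad0\le t\le T\le2n,
\]
and put $\phi=-\arg\gamma$. Call it \emph{admissible} if $0<y_T\le h/2$ and $y_T\sin\phi\ge\ell$. As $\dot y_t=-|\gamma|\sin\phi$,
\begin{equation}\label{int}
\int_0^T\frac{|\gamma|}{y_t^2}\,dt\le\frac1{y_T\sin\phi}\le\frac1\ell .
\end{equation}
Define
\[
\xi_t(s)=-\Im\kappa(z_t-s)\in[0,1/y_t],\qquad X(t)=\int_0^{t\wedge\tau}\!\!\int\xi_{t'}(s)\,\cM(dt',ds).
\]

\begin{lem}\label{smooth}
For an admissible characteristic, $|\pi(P_{y_T}*f_T)(x_T)-X(T)|\le C\ell$ on the event $\tau>T$.
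\end{lem}

\begin{proof}
By \eqref{D} and \eqref{dD}, the drift of $D_t(z_t)$ is
\[
\gamma\bigl(e^{-D_t'}-1+D_t'\bigr)+\int(\kappa-k)(z_t-s)\hat\mu_t(ds).
\]
By \eqref{kappa} and \eqref{apriori}, its imaginary part is $O(|\gamma|\ell^2/y_t^2)$. Now use \eqref{int} and $D_0=0$.
\end{proof}

\subsection{Covariances}
For $z,z'\in S$ put
\[
Q_t(z,z')=\int\Im k(z-s)\Im k(z'-s)\,\mu_t(ds)\ge0 .
\]

\begin{lem}\label{cov}
Let $z_t$ and $z_t'$ be admissible characteristics, both defined on $[t_1,t_2]$. Then
\begin{align}
\int_{t_1}^{t_2}Q_t(z_t,z_t)\,dt&=\frac12\ln\frac{|\Phi_t'(\zeta)|}{\sin\ep y_t}\,\bigg|_{t_1}^{t_2},\label{Q1}\\
\int_{t_1}^{t_2}Q_t(z_t,z'_t)\,dt&\le\frac14\ln\Bigl(1+\frac{4y_{t_1}y'_{t_1}}{|z_{t_1}-z'_{t_1}|^2}\Bigr),\label{Q2}\\
\Bigl|\int\xi_t\xi_t'\,d\hat\mu_t-Q_t(z_t,z_t')\Bigr|&\le C\ell\,(|\gamma|+|\gamma'|)\bigl(y_t^{-2}+(y_t')^{-2}\bigr)\qquad(t<\tau).\label{Q3}
\end{align}
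Both $\int_0^TQ_t(z_t,z_t)\,dt$ and the bracket $\langle X\rangle_T$ are at most $\frac12\ln L+C$.
\end{lem}

\begin{proof}
By \eqref{k2}, $2Q_t(z,z)=\Re g_t'-\ep\cot(\ep y)\Im g_t$. Since $\partial_t\ln\Phi_t'(\zeta)=g_t'(z_t)$, this gives \eqref{Q1}.

Put $b_g(z,z')=k_0(z-z')(g(z)-g(z'))$. The addition formula for $\coth$ gives
\[
b_g(z,z')=\int\bigl[\ep^2/4-k_0(z-s)k_0(z'-s)\bigr]\mu(ds).
\]
Let $z^*=\overline{z'}+2\ii h$ be the reflection of $z'$ in the midline. Then
\begin{equation}\label{bg}
2Q_t(z,z')=\Re\bigl[b_{g_t}(z,z')-b_{g_t}(z,z^*)\bigr].
\end{equation}
For distinct characteristics this says that $2Q_t(z_t,z_t')=-\frac d{dt}G(z_t,z_t')$, where
\[
G(z,z')=\ln\Bigl|\sinh\frac{\ep(z-\overline{z'})}2\Big/\sinh\frac{\ep(z-z')}2\Bigr|
\]
is the Green function of $S$. It lies between $0$ and the Green function of the upper half-plane, which proves \eqref{Q2}.

We turn to \eqref{Q3}, and omit the index $t$. By \eqref{kappa} we may replace $\kappa$ by $k$. Identity \eqref{bg} also holds for $\hat\mu$ and $\hat g$, so we have to bound $b_e(z,z'')$ for $e=\hat g-g$ and $z''\in\{z',z^*\}$. By \eqref{g1} and \eqref{apriori}, $|e|\le C\ell|\gamma|/y$ on the disc of radius $y/2$ about $z$, and $|e(z'')|\le C\ell|\gamma'|/y'$. Also $|k_0(v)|\le C\ep+C/\operatorname{dist}(v,2\ii h\Z)$. If $|z-z''|\le y/4$, Cauchy's estimate gives $|b_e|\le C\ell|\gamma|/y^2$. Otherwise $|k_0(z-z'')|\le C/y$. Both cases give \eqref{Q3}.

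Finally, by \eqref{k1},
\[
|\Phi_T'(\zeta)|\frac{\sin\ep y_0}{\ep}\le y_0+T|\Im\gamma|\le2y_0,\qquad\frac{\sin\ep y_T}\ep\ge\frac{2y_T}\pi .
\]
We have $y_0\le h$ and $y_0-y_T\le T/y_0$, so $y_0/y_T\le CL$. The last assertion now follows from \eqref{Q1}, \eqref{Q3} and \eqref{int}.
\end{proof}

\section{The upper bound}

\subsection{Reduction to a fixed time}
\begin{prop}\label{fixed}
For all $q\in(0,1)$, $T\le2n$ and $0\le u\le A\ln n$,
\[
\PP\Bigl\{\|f_T\|>\frac1\pi\sqrt{\ln L\,(\ln L+u)}+C(\ln n)^{3/4}\Bigr\}\le e^{-u}+2n^{-A}.
\]
\end{prop}

This implies Claim 1 of Theorem \ref{B}. Indeed, by \eqref{speed} we can divide $[0,2n]$ into at most $CL\ln n$ intervals, on each of which $\sigma_t$ grows by at most $1$. Since $\hat\sigma_t$ also increases, $\sup_t\|f_t\|$ exceeds the maximum over the division points by at most $1$. Apply the proposition at the times $T_\pm$ if $d=1$, and at the division points if $d=2$. In doing so, replace $A$ by $A+2$, and $u$ by $u+(d-1)\ln L+2\ln\ln n$. A union bound and \eqref{depois} give the claim.

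\subsection{Proof of Proposition \ref{fixed} for $h\ge2\ell$}
We omit the index $T$.

\emph{Step 1: test points.} We construct a deterministic set of at most $CL\ln n$ points such that, with high probability, $\|f\|$ exceeds the maximum of $|f|$ over these points by at most $2$.

If $L=\sqrt n$, take the origin and, on each half-line, one point for each integer value of $\sigma$. This suffices because $\sigma$ and $\hat\sigma$ are monotone on each half-line, and $\sigma\le\sqrt{3n}$.

If $L=1/(1-q)$, choose $a$ with $N_0(a)=1+(A+3)\ep^{-1}\ln n$. By \eqref{mid}, the measures $\mu_t$ and $\hat\mu_t$ give mass at most $4n^{-A-3}$ to $(-\infty,a+1]$ at all times. So with high probability $\hat\sigma=\sigma_0$ on $(-\infty,a]$. On this ray the nonnegative $1$-Lipschitz function $\sigma-\sigma_0$ has integral at most $1$, so it is at most $2$. On $[a,\infty)$ both $N$ and $\hat N$ decrease, and $N\le CL\ln n$. There we take $a$ and one point for each integer value of $N$.

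\emph{Step 2: removal of the smoothing.} For a test point $x$, let $y$ be the least number in $[\ell,h/2]$ with $y\sin\phi(x+\ii y)\ge\ell$. Let $X^x$ be the value $X(T)$ for the admissible characteristic which ends at $x+\ii y$. If there is no such number, put $y=h/2$ and $X^x=0$. In both cases $y$ is deterministic and $y\sin\phi(x+\ii y)\le\ell$.

Assume that $\tau>T$. Integrating $D'$ from the midline, we get $\pi|P_y*f|\le\ell\ln(h/y)$. Together with Lemma \ref{smooth}, this gives in both cases
\[
\frac{|(P_y*f)(x)|}{1-y/h}\le\frac{|X^x|}\pi+C\ell .
\]
Let $K=(\ln n)^{1/4}$. Split the integral $\int P_y(s)(f(x)-f(x+s))\,ds$ at $|s|=Ky$. By \eqref{tail},
\[
|(1-y/h)f(x)-(P_y*f)(x)|\le C\|f\|/K+3Ky\,(P_y*|f'|)(x).
\]
Now $|f'|\le\min(\rho+\hat\rho,\,2-\rho-\hat\rho)$, and $|\hat\phi-\phi|\le|D'|\le\ell/y$ at $x+\ii y$. Hence
\[
\pi(P_y*|f'|)(x)\le2\min(\phi,\pi-\phi)+\ell/y\le\pi\sin\phi+\ell/y\le C\ell/y .
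\]
Combining these estimates with Step 1, we obtain
\[
(1-C/K)\|f\|\le\frac1\pi\max_x|X^x|+CK\ell .
\]

\emph{Step 3: the union bound.} By Lemma \ref{cov}, we can apply \eqref{bern} with $v=\frac12\ln L+C$ and $b=1/\ell$, and with $u+\ln L+2\ln\ln n$ in place of $u$. Except with probability $e^{-u}$, this gives
\[
\max_x|X^x|\le\sqrt{\ln L\,(\ln L+u)}+C\sqrt{\ln n\,\ln\ln n}.
\]
Proposition \ref{local} completes the proof. \qed

\subsection{Proof of Proposition \ref{fixed} for $h<2\ell$}
Here $\ep^{-1}$ and $(1-q)^{-1}$ are at most $C\sqrt{\ln n}$, and we can follow the rows one by one. Let $p=\lceil C_1(\ln n)^{3/4}\rceil$, with $C_1$ so large that
\[
q^{p^2}\le n^{-A-2},\qquad q^{p-1}\le\exp\bigl(-(\ln n)^{1/4}\bigr).
\]
We show that $\|f_T\|\le4p+1$ with high probability.

For a Young diagram put $x_j=\lambda_j-j$. Then $\rho$ is the indicator of $\bigcup_j[x_j,x_j+1]$, and $N(x_j)=j$. By \eqref{logg}, $g=\ep\prod_j(1-q^{z-x_j})/(1-q^{z-x_j-1})$. The rate of growth of row $j$ is the residue at $x_j+1$, namely
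\[
(1-q)q^{j-1}\prod_{m<j}\frac{1-q^{x_m-x_j-1}}{1-q^{x_m-x_j}}\prod_{m>j}\frac{1-q^{x_j-x_m+1}}{1-q^{x_j-x_m}} .
\]
Compare with the telescoping products over all possible distances. The second product lies in $[1,(1-q)^{-1}]$. The first lies in $[1-q,1]$ if a box can be added to row $j$. In that case the rate is between $(1-q)^2q^{j-1}$ and $q^{j-1}$.

We claim that with high probability, for all $j\ge1$,
\begin{equation}\label{rows}
Tq^{j+p}-1\le x_j(T)-x_j(0)\le Tq^{j-2p}+p .
\end{equation}
The increment is dominated by a Poisson variable of mean $Tq^{j-1}$. By Chernoff's bound, the upper inequality fails with probability at most $(eq^{2p-1})^p\le q^{p^2}$. When $\Pi(2n)<4n$ only the first $5n$ rows can grow, so a union bound applies.

For the lower inequality assume that $a=\lfloor Tq^{j+p}\rfloor\ge1$, which forces $j\le\ep^{-1}\ln2n$. Wait until row $1$ has gained $a$ boxes in total, then until row $2$ has, and so on up to row $j$. This takes at most $ja$ waits for a single box, and during each wait the row in question can grow. Each wait is shorter than $C(\ln n)^2q^{-j}$ except with probability $n^{-A-4}$. The total is then at most $Cj(\ln n)^2q^pT\le T$. This proves \eqref{rows}.

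For the model put $a_j=x_j(0)+Tg_0(x_j(0)+\ii h)$, so that $g_T(a_j+\ii h)=g_0(x_j(0)+\ii h)$. Since $\max(4,2\ep,2/\ep)\le q^{-p}$, formula \eqref{mid} gives
\[
Tq^{j+p}\le a_j-x_j(0)\le Tq^{j-p},\qquad|N_T(a_j)-j|\le p .
\]
With \eqref{rows} and $x_{j+m}(0)\le x_j(0)-m$, this yields $a_{j+2p}\le x_j(T)$ and $x_{j+3p}(T)\le a_j$ for all $j\ge1$. Hence $|N_T(x_j(T))-j|\le4p$ for all $j$. As $\hat N_T(x_j(T))=j$, and both functions decrease to zero, $\|f_T\|\le4p+1$. \qed

\section{The lower bound}

Now $\nu=\emptyset$, so $g_0=k$. Put $A=40$, $T=T_-\in[n/2,n]$ and $\delta=(\ln n)^{3/4}$. The upper bound in Claim 2 of Theorem \ref{B} follows from Claim 1 with $u=\ln\ln n$. The lower bound is trivial if $\ln L<4\delta$. So we assume that $\ln L\ge4\delta$. Then $h\ge2\ell$ and $L\asymp\min(h,\sqrt T)$.

\subsection{A family of characteristics}
\begin{lem}
There is a disc $\mathcal O$ of radius $\asymp L$, whose centre $\zeta_*$ has a real image $x_*=\Phi_T(\zeta_*)$, such that for $\zeta\in\mathcal O$ and $0\le t\le T$
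\begin{gather*}
\Im\zeta\asymp L,\qquad\Im\zeta\le\tfrac34h,\qquad|k(\zeta)|\asymp|k(\zeta_*)|,\qquad\sin(-\arg k(\zeta))\ge\tfrac12,\\
\Re\Phi_t'(\zeta)\ge\tfrac12,\qquad|\Phi_t'(\zeta)|\le4 .
\end{gather*}
\end{lem}

\begin{proof}
Follow the imaginary axis from $0$ to $\ii h/2$, and then the line $y=h/2$ to the left. Along this path $\Re k'\ge0$ and $-\arg k\in[\pi/4,\pi/2]$, while $\Im\Phi_T$ goes from $-\infty$ to $h/2$. Let $\zeta_*$ be a zero of $\Im\Phi_T$ on the path, and let $b=\Im\zeta_*$.

From $b=T|\Im k(\zeta_*)|$ and \eqref{k1} we get $b\le\sqrt T$ and $T|k'(\zeta_*)|=\ep b/\sin\ep b\le\pi/2$. Either $b=h/2$, or $b=\frac{T\ep}2\cot\frac{\ep b}2\ge\frac{\pi T}{4b}$. In both cases $b\asymp L$. Since $|k'/k|$ and $|k''/k'|$ are at most $C/y$, a disc of radius $cb$ has the required properties.
\end{proof}

It follows that $|\Phi_t(\zeta)-\Phi_t(\zeta')|\asymp|\zeta-\zeta'|$ on $\mathcal O$, and that $\Phi_T(\mathcal O)$ contains a disc of radius $\asymp L$ about $x_*$. Let $\eta=\ell\ln n$ and $\cJ=\{0,1,\dots,\lfloor cL/\eta\rfloor\}^d$ with a small $c$. For $j\in\cJ$ define $\zeta^j\in\mathcal O$ by
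\[
\Phi_T(\zeta^j)=x_*+\eta j_1+\ii\eta(1-j_2),
\]
where $j_2=0$ if $d=1$. Stop the characteristic $z_t^j=\Phi_t(\zeta^j)$ at the time $T_j\le T$ when its height is $\eta$. If $d=1$, then $T_j=T$. These characteristics are admissible, the integral in \eqref{int} is at most $2/\eta$ for them, and
\begin{equation}\label{sep}
|z_t^j-z_t^{j'}|\asymp\eta|j-j'|.
\end{equation}
Let $\xi^j$ and $X^j$ be the corresponding integrands and martingales.

\subsection{Exponential moments}
\begin{lem}\label{laplace}
Let $a,a'$ be deterministic step functions, bounded by $4$ in absolute value and supported in $[0,T_j]$ and $[0,T_{j'}]$ respectively. Put $Z=\int a\,dX^j+\int a'\,dX^{j'}$ and
\[
v=\int\bigl[a^2Q_t(z^j_t,z^j_t)+2aa'Q_t(z_t^j,z_t^{j'})+a'^2Q_t(z^{j'}_t,z^{j'}_t)\bigr]dt .
\]
Then $\EE[e^Z;\tau>T]=(1+O(1/\ln n))\,e^{v/2}$.
\end{lem}

\begin{proof}
Let $\chi=a\xi^j+a'\xi^{j'}$ and $\Psi(\chi)=\int_0^{T\wedge\tau}\!\int(e^\chi-1-\chi)\,d\hat\mu_t\,dt\ge0$. The integrand $\chi$ and the jump rate are bounded, so $\EE e^{Z-\Psi(\chi)}=1$. Before time $\tau$ each characteristic satisfies $\int\xi_t^3\,d\hat\mu_t\le C|\gamma|/y_t^2$. So \eqref{Q3} and \eqref{int} give $\Psi(\chi)=v/2+O(\ell/\eta)$ on the event $\tau>T$.

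In the same way $\Psi(2\chi)\le2v+C$ always, and $v\le16\ln n+C$ by Lemma \ref{cov}. Hence $\EE e^{2Z}\le Cn^{32}$. By the Cauchy--Schwarz inequality and Proposition \ref{local}, $\EE[e^{Z-\Psi(\chi)};\tau\le T]\le Cn^{-4}$.
\end{proof}

\subsection{Proof of Claim 2 of Theorem \ref{B}}
Let $\theta=2\sqrt d$ and $M=\lfloor\ln(L/\eta)-3\delta\rfloor\ge1$. For $0\le m\le M$ let $t_{j,m}$ be the time when $z^j$ has height $\eta e^m$. Put
\[
Y_{j,m}=X^j(t_{j,m})-X^j(t_{j,M}),\qquad
v_{j,m}=\int_{t_{j,M}}^{t_{j,m}}Q_t(z^j_t,z_t^j)\,dt=\frac{M-m}2+O(1),
\]
where we used \eqref{Q1}. Let $\mathcal A_j$ be the event that $\tau>T$, $|X^j(t_{j,M})|\le\delta$, and $|Y_{j,m}-\theta v_{j,m}|\le\delta$ for all $m$. Define
\[
W_j=\exp\bigl(\theta Y_{j,0}-\theta^2v_{j,0}/2\bigr)\mathbf 1_{\mathcal A_j}.
\]

\emph{The first moment.} Let $\beta=(\ln n)^{-1/4}$. Bound the indicator of $\pm(Y_{j,m}-\theta v_{j,m})>\delta$ by $\exp(\pm\beta(Y_{j,m}-\theta v_{j,m})-\beta\delta)$, and treat $X^j(t_{j,M})$ in the same way. By Lemma \ref{laplace}, excluding each of these $O(\ln n)$ events lowers the expectation of the exponential weight by at most $2\exp(\beta^2\ln n/2-\beta\delta)=2e^{-\sqrt{\ln n}/2}$. Hence
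\[
\EE W_j\ge1-C/\ln n .
\]

\emph{The second moment.} Suppose that $|j-j'|\ge e^M\ln n$. The variables $Y_{j,0}$ and $Y_{j',0}$ involve only heights at most $\eta e^M$. By \eqref{Q2} and \eqref{sep}, their cross term in Lemma \ref{laplace} is $O(1/\ln n)$. So $\EE W_jW_{j'}\le1+C/\ln n$.

For the remaining pairs put $m=\min(M,\lfloor\ln(1+|j-j'|)\rfloor)$. On $\mathcal A_j$,
\[
\exp\bigl(\theta Y_{j,m}-\theta^2v_{j,m}/2\bigr)\le\exp\bigl(\theta^2v_{j,m}/2+\theta\delta\bigr)\le Ce^{d(M-m)+\theta\delta}.
\]
If $m=0$, then $Y_{j,0}-Y_{j,m}=0$. If $m>0$, then after time $t_{j,m}$ both characteristics have height at most $C\eta|j-j'|$. So the cross term of $Y_{j,0}-Y_{j,m}$ and $Y_{j',0}$ is $O(1)$ by \eqref{Q2}. In both cases Lemma \ref{laplace} gives
\[
\EE W_jW_{j'}\le Ce^{d(M-m)+\theta\delta}.
\]
For given $j$ and $m$ there are at most $Ce^{dm}(\ln n)^2$ such indices $j'$. As $\theta\le2d$, their total contribution over all $m$ is at most
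\[
C(\ln n)^3e^{dM+\theta\delta}\le C(\ln n)^3e^{-\delta}|\cJ|\le|\cJ|/\ln n .
\]
Therefore $\EE(\sum_jW_j)^2\le(1+C/\ln n)|\cJ|^2$.

By the Cauchy--Schwarz inequality, some $\mathcal A_j$ occurs with probability at least $1-C/\ln n$. On $\mathcal A_j$, Lemma \ref{smooth} gives
\[
\pi\sup_xf_{T_j}(x)\ge X^j(T_j)-C\ell\ge\theta v_{j,0}-C\delta\ge\sqrt d\,\ln L-C\delta .
\]
Recall that $T_j\le T_-$, with equality if $d=1$. By \eqref{depois}, $\Delta_d\ge\frac{2\sqrt d}\pi\ln L-C\delta$ with probability at least $1-C/\ln n$. \qed

\end{document}
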